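\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Coarse equivalence of $C(K)$ spaces]{A Banach space $C(K)$ which is not coarsely equivalent to any $C(L)$ with $L$ zero-dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\leq\infty$ we construct in ZFC a $d$-dimensional compact space $K$ such that $C(K)$ is not Lipschitz isomorphic, uniformly homeomorphic or even coarsely equivalent to any $C(L)$ with $\dim L<d$. The same construction gives a $1$-complemented subspace of a $C(K)$ space which is not coarsely equivalent to any Banach lattice.
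\end{abstract}

\maketitle

\section{Introduction}

A map $F$ between subsets of Banach spaces is \emph{$(D,c)$-Lipschitz} if $\|Fx-Fy\|\leq D\|x-y\|+c$ for all $x,y$. Two Banach spaces are \emph{coarsely equivalent} if there are such maps in both directions whose compositions are at bounded distance from the identities. Linearly isomorphic, Lipschitz isomorphic and uniformly homeomorphic spaces are all coarsely equivalent (see \cite{BL}).

By Milutin's theorem \cite{Mi}, every separable space $C(K)$ is isomorphic to a space $C(L)$ with $L$ zero-dimensional. Whether this holds without separability was a long standing problem. Koszmider \cite{Ko} solved it in the negative using spaces with few operators (see also \cite{Pl}). Avil\'es and Koszmider \cite{AK} found a counterexample of a different nature, their continuous image of a Radon-Nikod\'ym compactum which is not Radon-Nikod\'ym. Pe\l czy\'nski asked whether the isomorphism class of $C(K)$ can also force higher dimensions, and G\l odkowski \cite{Gl} proved under $\diamondsuit$ that it can.

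All these results concern linear isomorphisms. They leave open whether the obstruction is present in the metric space $C(K)$:

\begin{center}
\emph{Is every $C(K)$ coarsely equivalent to some $C(L)$ with $L$ zero-dimensional?}
\end{center}

Earlier work on nonlinear maps between such spaces points in two directions.
\begin{enumerate}
\item Maps of small distortion remember $K$. This was shown by Jarosz \cite{Ja} for Lipschitz isomorphisms, and by G\'orak \cite{Go} for equivalences of nets with distortion below $6/5$.
\item Maps of large distortion forget a great deal. Extending an example of Aharoni and Lindenstrauss \cite{AL}, Deville, Godefroy and Zizler \cite{DGZ} proved that $C(K)$ is Lipschitz isomorphic to some $c_0(\Gamma)$ whenever $K$ is scattered of finite height. This applies to the scattered compacta from which the construction of \cite{AK} starts.
\end{enumerate}

We answer the question in the negative, in every dimension and without additional axioms. Throughout, $\dim$ is the covering dimension.

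\begin{theorem}\label{dimension}
For every $d\in\{1,2,\ldots,\infty\}$ there is a separable compact space $K$ with $\dim K=d$ such that $\dim L\geq d$ whenever $L$ is compact and $C(L)$ is coarsely equivalent to $C(K)$.
\end{theorem}

The method applies to a second classical problem, that of complemented subspaces. Plebanek and Salguero-Alarc\'on \cite{PS} found a $1$-complemented subspace of a $C(K)$ space which is not isomorphic to any $C(L)$. De Hevia, Mart\'{\i}nez-Cervantes, Salguero-Alarc\'on and Tradacete \cite{HMST} showed that it is not isomorphic to any Banach lattice. The compact space in their example is again scattered of finite height. Our example, like theirs, consists of the odd functions for an involution.

\begin{theorem}\label{lattice}
There are a separable zero-dimensional compact space $K'$ and a $1$-complemented subspace of $C(K')$ which is not coarsely equivalent to any Banach lattice.
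\end{theorem}

We also obtain a metric counterpart of Semadeni's example \cite{Se} of a $C(K)$ space which is not isomorphic to its square.

\begin{theorem}\label{square}
There is a separable zero-dimensional compact space $K$ such that the real space $C(K)$ is not coarsely equivalent to any complex Banach space. In particular, it is not coarsely equivalent to its square.
\end{theorem}

As far as we know, the three theorems are new already for Lipschitz isomorphisms.

Here is the idea of the proof. A coarse equivalence between $C(K)$ and a Banach lattice transports the addition and the supremum of that lattice to nonlinear maps $\Phi:C(K)^2\to C(K)$. We build $K$ so that every such map acts almost pointwise on certain long averages of coordinate functions, up to countably many parameters. Suppose that such an average $f$ takes the same value at two points while $\Phi(f)$ does not. We find two copies of $f$ with interlaced coordinates, and one isolated point which plays the role of the first point for one copy and of the second point for the other. The copies are then close in norm while their images are far apart, which is impossible. After passing to ultrapowers, it follows that many hyperplanes $\{f:f(p)=f(p')\}$ are mapped onto sublattices of codimension one. The incidences between these hyperplanes give the theorems.

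Several ingredients are borrowed. The use of interlaced tuples of countable ordinals is due to Kalton \cite{Ka}. Our coordinates form towers built with conditions like Hechler's \cite{He}, and behave like the Suslin towers studied in \cite{BC}. Proving rigidity by amalgamating two copies of a finite configuration is standard for generic structures (see \cite{Kos}), and so is imitating genericity under $\diamondsuit$ (see \cite{HLS}). To stay in ZFC we build towers along all branches of a tree of closed sets, of the kind used in \cite{BHK,To}. Predictions are made with Bernstein sets, as in \cite{CP,AK}.

Section \ref{notation} fixes notation. Section \ref{systems} defines a \emph{rigid system} and its compact space. Section \ref{deduction} derives the three theorems from the existence of rigid systems, and uses no set theory. Section \ref{construction} constructs a system and Section \ref{rigidity} proves that it is rigid. Forcing appears in that last section only as a method of proof.

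Our compact spaces are compactifications of $\N$ with Corson compact remainders. We do not know whether the space in Theorem \ref{dimension} can be Radon-Nikod\'ym compact, or a continuous image of such a space.

\section{Notation and standard facts}\label{notation}

Banach spaces are real unless stated otherwise. The spaces $\R^2$ and $C(K)^2$ carry the maximum norm, except in the proof of Theorem \ref{dimension}, where $|\cdot|$ is Euclidean. We write $\N=\{0,1,\ldots\}$, and ``almost all'' means all but finitely many.

A \emph{subalgebra} of $C(K)$ is always closed and contains the constants. Subalgebras are the same as closed linear sublattices containing the constants. Each of them is the algebra of continuous functions on its compact space of characters. We fix a free ultrafilter $\U$ on the positive integers and write $X_\U$ for the ultrapower of a Banach space $X$. Ultrapowers of Banach lattices are Banach lattices, and $C(K)_\U$ is, as an algebra, again a space of continuous functions on a compact space.

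We use the basic theorems of dimension theory \cite{En}. In particular, a compact space $L$ satisfies $\dim L<m$ if and only if every continuous map from a closed subset of $L$ into the sphere $S^{m-1}$ extends to $L$.

Fix a nonempty compact metrizable space $Z$. Let
$$\Omega=Z\cup\{\circ,\dagger\},$$
where $\circ$ and $\dagger$ are new isolated points. Order $\Omega$ so that $\circ$ is the least element, $\dagger$ is the greatest, and distinct points of $Z$ are incomparable. This order is closed in $\Omega^2$, and a nondecreasing sequence in $\Omega$ changes its value at most twice.

A tree $(T,\prec)$ is allowed to have many minimal nodes.

\section{The starting rigid system}\label{systems}

A \emph{system} consists of a tree $T$ and sequences $x_s\in\Omega^\N$, for $s\in T$, such that:
\begin{enumerate}
\item If $s\prec t$, then $x_s(k)\leq x_t(k)$ for almost all $k$.
\item If $s$ and $t$ are incomparable, then $\dagger\in\{x_s(k),x_t(k)\}$ for almost all $k$.
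\end{enumerate}

We say that $y\in\Omega^T$ is \emph{alive} at $s$ if $y(s)\neq\dagger$. Let $K^0$ be the set of all nondecreasing $y\in\Omega^T$ which are not alive at two incomparable nodes. It is closed in $\Omega^T$. The compact space of the system is
$$K=\big(K^0\times\{\infty\}\big)\cup\big\{\big((x_s(k))_{s\in T},k\big):k\in\N\big\}\subset\Omega^T\times(\N\cup\{\infty\}).$$
This set is closed by (1) and (2). We write simply $K=K^0\cup\N$, and denote by $p(s)$ the coordinate of $p\in K$ at $s$. Thus each $k\in\N$ is isolated and $k(s)=x_s(k)$.

A point of $K^0$ takes at most one value in $Z$, and this value can be replaced by any other. So $K^0$ contains a copy of $Z$, and its projections onto finite sets of coordinates are finite disjoint unions of points and copies of $Z$. The inverse limit theorem and the countable sum theorem give
\begin{equation}\label{dimK}
\dim K=\dim Z.
\end{equation}

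For $R\subset T$, let $A(R)$ be the subalgebra of all $f\in C(K)$ such that $f(y)=f(y')$ whenever $y,y'\in K^0$ agree on $R$. These are the only pairs of distinct points of $K$ which $A(R)$ does not separate. Given nodes $\bar s=(s_1,\ldots,s_m)$ and a continuous map $\Gamma:\Omega^m\to C(K)^2$, define $\Gamma_{\bar s}\in C(K)^2$ by
$$\Gamma_{\bar s}(p)=\Gamma\big(p(s_1),\ldots,p(s_m)\big)(p).$$

\begin{definition}\label{slow}
A pair $f\in C(K)^2$ is \emph{$\eps$-slow along $\bar s$ over $R$} if there is a continuous $\Gamma:\Omega^m\to A(R)^2$ such that $\|f-\Gamma_{\bar s}\|<\eps$, and $\|\Gamma(w)-\Gamma(w')\|<\eps$ whenever $w,w'\in\Omega^m$ differ in at most two places.
\end{definition}

\begin{definition}\label{rigid}
A system is \emph{rigid} if, for every countable family $\F$ of partial maps from finite powers of $C(K)$ into $C(K)$, there are nodes $s_1\prec s_2\prec\cdots$ and sets $R_1\subset R_2\subset\cdots\subset T$ such that the following hold for all $i\leq j$.
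\begin{enumerate}[(a)]
\item $s_i\in R_{i+1}$, and $R_i$ contains no node $s\succeq s_i$.
\item $A(R_i)$ has a dense subset which is closed under the maps of $\F$.
\item Let $\Phi\in\F$ be a $(D,\eps)$-Lipschitz map of two variables, where $D\geq1$ is an integer and $\eps>0$ is rational. Let $f\in\operatorname{dom}\Phi$ be $\eps$-slow along $(s_i,\ldots,s_j)$ over $R_i$. If $y,y'\in K^0$ agree on $R_i$, then
$$|\Phi(f)(y)-\Phi(f)(y')|\leq D|f(y)-f(y')|+50D\eps.$$
\end{enumerate}
\end{definition}

\begin{theorem}\label{existence}
For every $Z$ there is a rigid system such that $\N$ is dense in $K$ and $T$ has no uncountable chains.
\end{theorem}

The proof occupies Sections \ref{construction} and \ref{rigidity}. Since all chains are countable, each point of $K^0$ is alive at only countably many nodes, and so $K^0$ is Corson compact.

\section{How a rigid system yields the three theorems}\label{deduction}

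Fix a system as in Theorem \ref{existence}. Let $W$ be a closed subspace of $C(K)$, and suppose that $F:W\to Y$ and $F':Y\to W$ form a coarse equivalence with a Banach space $Y$. The rescaled maps $F_n(f)=F(nf)/n$ and $F'_n(u)=F'(nu)/n$ induce a bi-Lipschitz bijection
$$\Lambda:W_\U\to Y_\U$$
and its inverse.

Fix a countable family $\Theta$ of maps from finite powers of $Y$ into $Y$, which includes $(u,v)\mapsto u-v$ and $(u,v)\mapsto u/2$. If $Y$ is a Banach lattice, we include $(u,v)\mapsto u\vee v$. If $Y=C(L)$, we also include $(u,v)\mapsto 1$. Apply Definition \ref{rigid} to the maps
$$\Phi^\theta_n(f_1,\ldots,f_k)=F'_n\,\theta(F_nf_1,\ldots,F_nf_k)\qquad(\theta\in\Theta,\ n\geq1),$$
which are defined on powers of $W$. This gives nodes $s_i$ and sets $R_i$.

Let $A_0\subset A_1$ be the subalgebras of $C(K)_\U$ given by the bounded sequences $(f_n)$ with $f_n\in A(R_1)$ and with $f_n\in A(R_{n+1})$, respectively. For $h\in C(\Omega)$, let $t_h,t'_h\in C(K)_\U$ have as their $n$-th terms
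$$p\mapsto\frac1n\sum_{l=1}^{n}h(p(s_l))\qquad\text{and}\qquad p\mapsto\frac1n\sum_{l=n+1}^{2n}h(p(s_l)).$$
Let $E_0$ be the subalgebra generated by $A_0$ and all the $t_h$ and $t'_h$. Let $E_1$ be the subalgebra generated by $A_1$ and all the $t'_h$. By (a) we have $t_h\in A_1$, so $E_0\subset E_1$.

\begin{proposition}\label{closed}
Let $i\in\{0,1\}$ and let $E$ be a subalgebra with $A_i\subset E\subset E_i$. Then $\Lambda(E\cap W_\U)$ is closed under every Lipschitz map $\theta\in\Theta$ of two variables, applied termwise.
\end{proposition}

\begin{proof}
Let $f\in(E\cap W_\U)^2$ be represented by a bounded sequence of pairs $f_n\in W^2$, and put $g_n=\Phi^\theta_n(f_n)$. We must show that $g=(g_n)$ belongs to $E$. There is an integer $D$ such that $\Phi_n^\theta$ is $(D,D/n)$-Lipschitz for all $n$. Put $R^n=R_1$ and $\bar s^n=(s_1,\ldots,s_{2n})$ if $i=0$. Put $R^n=R_{n+1}$ and $\bar s^n=(s_{n+1},\ldots,s_{2n})$ if $i=1$.

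Fix a rational $\eps>0$. The pair $f$ is within $\eps/2$ of a pair of polynomials in the averages which generate $E_i$, with coefficients in $A_i$. Changing two summands in each average changes the $n$-th terms of these polynomials by $O(1/n)$. Hence, for $\U$-most $n$, the pair $f_n$ is $\eps$-slow along $\bar s^n$ over $R^n$, and (c) applies to $\Phi^\theta_n$ and $f_n$.

Take a square in $\R^2$ containing the ranges of all the $f_n$, and a finite partition of unity $(\lambda_j)$ on it whose supports have diameter at most $\eps$. By (c), the values of $g_n$ differ by at most $51D\eps$ at any two points of $f_n^{-1}(\operatorname{supp}\lambda_j)$ which are not separated by $A(R^n)$. The maximum and minimum of $g_n$ over such classes of points are upper and lower semicontinuous functions on a closed set of characters of $A(R^n)$. So the Kat\v etov--Tong and Tietze theorems give $h_{j,n}\in A(R^n)$ with $\|h_{j,n}\|\leq\|g_n\|$ and $|g_n-h_{j,n}|\leq51D\eps$ on $f_n^{-1}(\operatorname{supp}\lambda_j)$. Then $h_j=(h_{j,n})\in A_i$ and
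$$\Big\|g-\sum_jh_j\lambda_j(f)\Big\|\leq51D\eps.$$
The sum belongs to $E$, and $\eps$ was arbitrary.
\end{proof}

Write $V_i=E_i\cap W_\U$. A functional on $V_i$ is \emph{admissible} if it is nonzero and is the restriction of $\chi-\chi'$, where $\chi,\chi'$ are characters of $E_i$ which agree on $A_i$.

\begin{proposition}\label{hyperplanes}
The set $\Lambda V_i$ is a closed subspace of $Y_\U$. For every admissible $e$ there is a nonzero bounded functional $\hat e$ on $\Lambda V_i$, unique up to a scalar, such that $\Lambda(\ker e)=\ker\hat e$. Moreover:
\begin{enumerate}[(i)]
\item Admissible functionals $e_1,\ldots,e_k$ are linearly independent if and only if $\hat e_1,\ldots,\hat e_k$ are.
\item If $Y$ is a Banach lattice, then $\Lambda V_i$ is a sublattice and $\hat e$ is a difference of two lattice homomorphisms, one of which may be zero.
\item If $Y=C(L)$, then $\Lambda V_i$ is a subalgebra and $\hat e$ is a multiple of the difference of two distinct characters of $\Lambda V_i$. The unordered pair of these characters is unique.
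\end{enumerate}
\end{proposition}

\begin{proof}
The kernel of $\chi-\chi'$ in $E_i$ is a subalgebra containing $A_i$. By Proposition \ref{closed}, the closed sets $\Lambda V_i$ and $\Lambda(\ker e)$ are stable under subtraction and halving, so they are linear subspaces. Since $\Lambda$ is a homeomorphism, the second has disconnected complement in the first. It therefore has codimension one.

A functional lies in the span of finitely many others exactly when its kernel contains the intersection of their kernels. This proves (i).

In (ii), both $\Lambda V_i$ and $\ker\hat e$ are sublattices by Proposition \ref{closed}. Suppose that $\hat e^+$ is not a lattice homomorphism. Then it is positive at two disjoint elements $u,v\geq0$. Passing to smaller positive elements and rescaling, we may assume that $\hat e(u)=\hat e(v)=1$. Now $u-v\in\ker\hat e$ but $|u-v|=u+v\notin\ker\hat e$, a contradiction. The same argument applies to $\hat e^-$.

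In (iii) we have in addition $1\in\ker\hat e$. Real lattice homomorphisms on a subalgebra are nonnegative multiples of characters, and distinct characters are linearly independent. So (iii) follows from (ii).
\end{proof}

We shall use the following points of $K^0$, for $z\in Z$. The point $p^n_{z,0}$ equals $\circ$ at the nodes $s\prec s_1$, equals $z$ when $s_1\preceq s\prec s_{n+1}$, and equals $\dagger$ elsewhere. The point $p^n_{z,1}$ is defined in the same way, except that it equals $z$ when $s_1\preceq s\preceq s_{2n}$. By (a), all these points agree on $R_1$, and $p^n_{z,0}$ and $p^n_{z,1}$ agree on $R_{n+1}$. The $n$-th term of $t_h$ takes the value $h(z)$ at both points. The $n$-th term of $t'_h$ takes the values $h(\dagger)$ and $h(z)$ respectively. We put $\chi_{z,\nu}(f)=\lim_\U f_n(p^n_{z,\nu})$ for $\nu=0,1$.

\begin{proof}[Proof of Theorem \ref{square}]
Let $Z$ be a single point and $W=C(K)$. Suppose that $Y$ is a complex space, and include multiplication by the imaginary unit in $\Theta$. The functional $e=\chi_{z,0}-\chi_{z,1}$ is admissible on $V_0$. By Proposition \ref{closed}, both $\Lambda V_0$ and $\ker\hat e$ are complex subspaces. But the second has real codimension one in the first, which is impossible. For the last assertion, recall that the square of any real Banach space has a complex structure.
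\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
Let $Z=\{\pm1,\pm2,\pm3\}$. The change of sign on $Z$, with $\circ$ and $\dagger$ left fixed, induces an involution $\sigma$ of $K^0$. Put
$$W=\{f\in C(K):f(\sigma y)=-f(y)\text{ for all }y\in K^0\}.$$
Let $K'$ consist of two copies of $K$, where $y\in K^0$ in the first copy is identified with $\sigma y$ in the second. It is separable and zero-dimensional. Exchanging the copies is an involution of $K'$. Its odd functions form a $1$-complemented subspace of $C(K')$, and restriction to the first copy maps this subspace isometrically onto $W$.

Suppose that $Y$ is a Banach lattice. On $V_0$ we have $\chi_{-z,0}=-\chi_{z,0}$. Let $e_j$ be the restriction of $\chi_{j,0}$ to $V_0$, for $j=1,2,3$. These functionals are independent, as one sees by evaluating them at $t_h$ for odd $h$. The functionals $2e_j$ and $e_j-\alpha e_l$, where $j<l$ and $\alpha=\pm1$, are admissible. Call the corresponding functionals on $\Lambda V_0$ respectively $\mu_j$ and $\mu^\alpha_{jl}$.

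Choose one element from each ray of nonzero real lattice homomorphisms on $\Lambda V_0$. These elements are pairwise disjoint, hence linearly independent, and we use them as coordinates. By Proposition \ref{hyperplanes}(ii), each of our functionals has at most two nonzero coordinates, and if there are two, they have opposite signs.

The four functionals $\mu_j,\mu_l,\mu^+_{jl},\mu^-_{jl}$ are pairwise independent and span a plane. Suppose that exactly $q$ coordinates do not vanish identically on this plane. Each of them vanishes on at most one of the four functionals, so $4(q-2)\leq q$. Hence $q=2$, and the plane is a coordinate plane. Each $\mu_j$ lies in two different such planes, so it has only one nonzero coordinate. After rescaling, each $\mu_j$ is a lattice homomorphism and
$$\mu^\alpha_{jl}=\mu_j-c^\alpha_{jl}\mu_l,\qquad c^\alpha_{jl}>0,\qquad c^+_{jl}\neq c^-_{jl}.$$
The functionals $e_1-\alpha e_2$, $e_2-\beta e_3$ and $e_1-\alpha\beta e_3$ are dependent. Therefore $c^\alpha_{12}c^\beta_{23}=c^{\alpha\beta}_{13}$, and so
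$$c^+_{12}c^+_{23}=c^-_{12}c^-_{23},\qquad c^+_{12}c^-_{23}=c^-_{12}c^+_{23}.$$
Multiplying these equalities gives $(c^+_{12})^2=(c^-_{12})^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
Let $Z=[-1,1]^d$, the Hilbert cube if $d=\infty$. Then $\dim K=d$ by \eqref{dimK}. Let $W=C(K)$ and $Y=C(L)$, and suppose that $\dim L<m\leq d$ for an integer $m$.

For each $u\in C(L)^m$ choose $u^\sharp\in C(L)^m$ such that $|u^\sharp|=1$ everywhere and $u^\sharp=u/|u|$ wherever $|u|\geq1/2$. Include the $m$ components of the map $u\mapsto u^\sharp$ in $\Theta$. By Proposition \ref{closed}, $\Lambda A_1$ is a subalgebra. Moreover, for every $u\in(\Lambda A_1)^m$ there is $v\in(\Lambda A_1)^m$ such that
\begin{equation}\label{sharp}
|v|=1,\qquad (|u|-1/2)^+\,(|u|v-u)=0.
\end{equation}
Indeed, represent $\Lambda^{-1}u$ by tuples $f_n$ from the dense subsets given by (b), and take $v=((F_nf_n)^\sharp)_n$.

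Regard the Euclidean unit ball $\B$ of $\R^m$ as a subset of $Z$, and write $C(\B)_\U=C(\B^*)$. The identity map of $\B$, taken as a constant sequence, gives $\zeta\in C(\B^*)^m$. For $\nu=0,1$, the maps $z\mapsto p^n_{z,\nu}$ induce a homomorphism $C(K)_\U\to C(\B^*)$. Composing it with evaluation at $r\in\B^*$ gives a character $r^\nu$, which depends continuously on $r$. These characters have the following properties:
\begin{itemize}
\item they all agree on $A_0$, and $r^0$ and $r^1$ agree on $A_1$;
\item $r^\nu(t_h)=h(\zeta(r))$;
\item $r^\nu(t'_h)=1-\nu$ when $h$ is the characteristic function of $\{\dagger\}$.
\end{itemize}
In particular, $r^0-r^1$ is admissible on $E_1$. Let $P(r)$ be the pair of characters of $\Lambda E_1$ given by Proposition \ref{hyperplanes}(iii). Its two members have the same restriction to $\Lambda A_1$. We call this restriction $\phi(r)$.

\medskip
\noindent\emph{Claim 1.} The map $\phi$ is continuous.

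In a subalgebra, the distance from $f$ to $\ker(\chi-\chi')$ is $|\chi(f)-\chi'(f)|/2$. Let $D$ be a Lipschitz constant for $\Lambda$ and $\Lambda^{-1}$. Then $P(r)=\{\psi,\psi'\}$ if and only if
$$D^{-1}|r^0(f)-r^1(f)|\leq|\psi(\Lambda f)-\psi'(\Lambda f)|\leq D|r^0(f)-r^1(f)|$$
for all $f\in E_1$. This is a closed condition on $(r,\psi,\psi')$, so the graph of $\phi$ is compact.

\medskip
\noindent\emph{Claim 2.} If $\phi(r)=\phi(q)$, then $\zeta(r)=\zeta(q)$.

Suppose not, and take $h$ with $h(\zeta(r))\neq h(\zeta(q))$. The restrictions $\chi_1,\chi_2,\chi_3,\chi_4$ of $r^0,r^1,q^0,q^1$ to $E_0$ are then distinct. Let $P_{ab}$ be the pair of characters of $\Lambda E_0$ associated with $\chi_a-\chi_b$. By Proposition \ref{hyperplanes}(i), the six pairs are distinct, and for distinct $a,b,c$ the pairs $P_{ab},P_{bc},P_{ac}$ give dependent functionals. So these three pairs are the sides of a triangle.

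By uniqueness, $P_{12}$ and $P_{34}$ are the restrictions of $P(r)$ and $P(q)$. The element $g=\Lambda t_h$ lies in $\Lambda A_1\cap\Lambda E_0$. Since $\phi(r)=\phi(q)$, it takes a single value $\gamma$ on $P_{12}\cup P_{34}$. On the other hand, $g$ separates the pairs $P_{13}$ and $P_{14}$, because $t_h$ separates $\chi_1$ from $\chi_3$ and $\chi_4$.

The triangles $123$ and $124$ share the side $P_{12}$. Let $\psi\in P_{13}$ and $\psi'\in P_{14}$ be their third vertices. They are distinct, because $P_{14}$ is neither $P_{13}$ nor $P_{23}$. Also $g\neq\gamma$ at both, so neither belongs to $P_{34}$. The triangle $134$ therefore has four vertices, a contradiction.

\medskip
By the two claims and the Tietze theorem, there is $u\in(\Lambda A_1)^m$ with $\phi(r)(u)=\zeta(r)$ for all $r\in\B^*$. Take $v$ as in \eqref{sharp} and define $w\in C(\B^*)^m$ by $w(r)=\phi(r)(v)$. Then $|w|=1$ and $(|\zeta|-1/2)^+(|\zeta|w-\zeta)=0$. Represent $w$ by continuous maps $w_n:\B\to\R^m$. For $\U$-most $n$, the map $w_n$ has no zeros and is within $1/2$ of the identity on the boundary of $\B$. This contradicts Brouwer's theorem.
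\end{proof}

\section{A system from a tree of closed sets}\label{construction}

Fix pairwise disjoint stationary sets $\Sigma_{\xi,\nu}\subset\omega_1\setminus(\xi+1)$, for $\xi<\omega_1$ and $\nu\in\{0,1\}$, whose elements are limits of limit ordinals. We identify sets of ordinals with their characteristic functions. Let $T$ be the set of all nonempty closed bounded sets $s\subset\omega_1$ such that
\begin{equation}\label{tree}
\text{if a limit point of $s$ belongs to $\Sigma_{\xi,\nu}$, then $s(\xi)=\nu$.}
\end{equation}
We order $T$ by end-extension. The union of an uncountable chain would be a closed unbounded set whose limit points miss $\Sigma_{0,0}$ or $\Sigma_{0,1}$. So all chains are countable.

A node is a \emph{limit node} if its maximum is one of its limit points. Distinct nodes with the same predecessors are \emph{siblings}. Limit nodes have no siblings, every node has $\omega_1$ immediate successors, and any two incomparable nodes extend a pair of siblings.

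Let $H(\omega_1)$ be the family of hereditarily countable sets, which has cardinality $\mathfrak c$. For each countable limit ordinal $\delta$, the Cantor set $2^\delta$ splits into $\mathfrak c$ Bernstein sets. So there is a function $\Psi_\delta:2^\delta\to H(\omega_1)$ which takes every value on every nonempty perfect set. For a limit node $s$ with maximum $\delta$, put $\Psi(s)=\Psi_\delta(s\cap\delta)$.

Fix a countable dense set $\Omega_0\subset\Omega$, and identify it with a set of integers. We shall define $x_s\in\Omega_0^\N$ by recursion on the height of $s$. We regard $\emptyset$ as preceding all nodes and let $x_\emptyset$ be constantly $\circ$.

An \emph{$m$-type} is a tuple $\pi=(r,\ell,\sigma_1,\ldots,\sigma_m)$, where $r\in T\cup\{\emptyset\}$, $\ell\in\N$, and the \emph{stems} $\sigma_l$ belong to $\Omega_0^\ell$. It is \emph{below $s$} if $r\prec s$. Sequences $z_1,\ldots,z_m\in\Omega_0^\N$ \emph{satisfy} $\pi$ if each $z_l$ extends $\sigma_l$ and
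$$x_r(n)\leq z_1(n)\leq\cdots\leq z_m(n)\qquad\text{for all }n\geq\ell.$$
Nodes $s_1\prec\cdots\prec s_m$ satisfy $\pi$ if $r\prec s_1$ and $x_{s_1},\ldots,x_{s_m}$ satisfy $\pi$. A type $\pi'=(r',\ell',\ldots)$ \emph{extends} $\pi$ if $r\preceq r'$, $\ell\leq\ell'$, and all sequences which satisfy $\pi'$ also satisfy $\pi$. Density of sets of types refers to this order. A type can always be extended by \emph{padding}, that is, by appending $\dagger$ to all its stems. By condition (1), after enough padding we can also replace $r$ by any given $r'\succ r$.

At stage $s$ we choose a countable elementary submodel $M_s$ of $H(\omega_1)$. We require it to contain the ordered set $\Omega_0$ and the sequence $\langle(r,x_r,M_r):r\prec s\rangle$, and also $\Psi(s)$ if $s$ is a limit node. Siblings receive the same model. We then choose $x_s$ so that
\begin{equation}\label{generic}
\text{$x_s$ satisfies a member of each dense set $\D\in M_s$ of $1$-types below $s$.}
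\end{equation}

For a limit node, we meet these countably many dense sets one after another and take the union of the stems.

A family of siblings is treated all at once. At step $n$ we have $2^n$ types with stems of equal length. We duplicate each of them. Then we extend them one at a time into the $n$-th dense set, each time padding all the others. This produces a family of sequences with property \eqref{generic}, indexed by $2^\N$. For any two indices, at almost every place one of the two sequences equals $\dagger$. We assign different indices to different siblings.

Condition (1) follows inductively from \eqref{generic}. Condition (2) holds for siblings, and hence for all incomparable nodes by (1). So we have a system. Its main feature is that genericity passes to all later tuples.

\begin{lemma}\label{tuples}
Let $t\preceq s_1\prec\cdots\prec s_m$, and let $\D\in M_t$ be a dense set of $m$-types below $t$. Then $s_1,\ldots,s_m$ satisfy a member of $\D$.
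\end{lemma}

\begin{proof}
We use induction on the height of $s_m$, for all $m$ and $\D$. If $s_m=t$, this is \eqref{generic}. Otherwise, call a $1$-type below $s_m$ \emph{good} if, for every $z$ satisfying it, the sequences $x_{s_1},\ldots,x_{s_{m-1}},z$ satisfy a member of $\D$. The set of good types belongs to $M_{s_m}$, so it is enough to show that it is dense.

Let $(r,\ell,\sigma)$ be a type below $s_m$. We may assume that $r\succeq t$, and that $r\succeq s_{m-1}$ if $m>1$. Enumerate $\{s_1,\ldots,s_{m-1},r\}$ as $u_1\prec\cdots\prec u_h=r$, so that $h$ is $m-1$ or $m$. Let $\D'\in M_t$ consist of the $h$-types $(r',\ell',\tau_1,\ldots,\tau_h)$ below $t$, with $\ell'\geq\ell$, for which there is $\tau\in\Omega_0^{\ell'}$ extending $\sigma$ such that
$$\tau_h(n)\leq\tau(n)\ \text{ for }\ell\leq n<\ell',\qquad(r',\ell',\tau_1,\ldots,\tau_{m-1},\tau)\in\D.$$

The set $\D'$ is dense. Indeed, take an $h$-type of length $\ell'\geq\ell$ and pad $\sigma$ to length $\ell'$. Form an $m$-type from the first $m-1$ stems and the padded $\sigma$, and extend it to a member of $\D$. Call its last stem $\tau$. If $h=m-1$, deleting $\tau$ gives the required extension in $\D'$. If $h=m$, we replace $\tau$ by the original stem $\tau_h$, continued at the new places by the values of $\tau$.

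By the inductive hypothesis, $u_1,\ldots,u_h$ satisfy a member of $\D'$. Let $\ell'$ be its length and $\tau$ its witness. Since its last stem is $x_r|\ell'$, the type $(r,\ell',\tau)$ extends $(r,\ell,\sigma)$. It is good by the definition of $\D'$.
\end{proof}

\begin{lemma}\label{dense}
If $y\in K^0$ has values in $\Omega_0$ and $S\subset T$ is finite, then infinitely many $k\in\N$ agree with $y$ on $S$. In particular, $\N$ is dense in $K$.
\end{lemma}

\begin{proof}
Let $s_1\prec\cdots\prec s_m$ be the nodes of $S$ at which $y$ is alive. Choose an immediate successor $s'$ of $s_m$, or a minimal node if $m=0$, such that no node of $S$ is $\succeq s'$. Let $t$ be the minimal node with $t\preceq s'$. All types below $t$ have $r=\emptyset$. So their stems can be continued, at an arbitrarily late place, by the values $y(s_1),\ldots,y(s_m),y(s_m)$, or by $\circ$ if $m=0$. By Lemma \ref{tuples}, infinitely many $k$ take these values at $s_1,\ldots,s_m,s'$. The remaining nodes of $S$ are incomparable with $s'$. By (2), almost all of these $k$ equal $\dagger$ at those nodes.
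\end{proof}

\section{Why the system is rigid}\label{rigidity}

We force with $T$, longer nodes being stronger. Let $b$ be the generic branch and $G=\bigcup b$, a closed unbounded subset of $\omega_1$. We write $V$ for the ground model and let $\kappa$ be a large regular cardinal.

Working in $V$, let $c\in T$ and $\xi\leq\max c$. There is a countable elementary submodel $N$ of $H(\kappa)$, containing $c$, the system and any prescribed parameter, such that $\delta=N\cap\omega_1$ belongs to $\Sigma_{\xi,c(\xi)}$. Build a binary splitting tree of extensions of $c$ in $N$, whose $n$-th level lies in the $n$-th dense subset of $T$ belonging to $N$. The unions along its branches form a perfect subset of $2^\delta$. By \eqref{tree}, each of them becomes a node when $\delta$ is added. Therefore:

\begin{itemize}
\item[$(*)$] There is a limit node $t\succ c$ with $\max t=\delta$, whose predecessors belong to $N$ and meet every dense subset of $T$ in $N$. The value $\Psi(t)$ can be prescribed arbitrarily.
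\end{itemize}

Such a node decides every name in $N$ for a countable sequence of elements of $V$. It also forces $\delta$ into every closed unbounded set named in $N$. Hence no new countable sequences are added, and each $\Sigma_{\xi,G(\xi)}$ remains stationary in $V[b]$. By density, every subset of $\N$ has the form $\{n:\lambda+n\in G\}$ for some limit $\lambda$, since no ordinal $\lambda+\omega$ belongs to any $\Sigma_{\xi,\nu}$. So in $V[b]$ there is a bijection $\iota:T\to G$.

Definition \ref{rigid} is a statement about $V$, and the witnesses we shall give are countable. It is therefore enough to find them in $V[b]$, where we work from now on. The symbols $K$, $K^0$ and $C(K)$ keep denoting the sets from $V$. We identify $\alpha\in G$ with the node $G\cap(\alpha+1)$, and consider only types with $r\in b\cup\{\emptyset\}$. A family $\A$ of $m$-element subsets of $G$ is \emph{dense in} a type $\pi$ if every extension of $\pi$ is satisfied by a member of $\A$.

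\begin{lemma}\label{luzin}
For every family $\A$ of $m$-element subsets of $G$ there is $\gamma<\omega_1$ such that each member of $\A$ lying above $\gamma$ satisfies a type in which $\A$ is dense.
\end{lemma}

\begin{proof}
Let $\D$ be the set of types $\pi$ such that either $\A$ is dense in $\pi$, or no member of $\A$ satisfies $\pi$. This set is dense. It suffices to show that all $m$-element subsets of $G$ above some $\gamma$ satisfy a member of $\D$.

In $V$, let $c$ force that $\dot\D$ is a dense set of $m$-types. Apply $(*)$ with $\dot\D\in N$ and
$$\Psi(t)=\{(c',\pi)\in N:c'\in T,\ \pi\text{ is an $m$-type},\ c'\Vdash\pi\in\dot\D\}.$$
Let $\D_t$ be the set of types $\pi$ below $t$ such that $(c',\pi)\in\Psi(t)$ for some $c'\prec t$. Then $\D_t\in M_t$, and $t$ forces $\D_t\subset\dot\D$. Every type below $t$ belongs to $N$, so some predecessor of $t$ forces a particular extension of it, again below $t$, into $\dot\D$. Thus $\D_t$ is dense among the types below $t$. By Lemma \ref{tuples}, $t$ forces that $\gamma=\max t$ is as required.
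\end{proof}

The next lemma produces the two interlaced copies described in the introduction. A \emph{model} will mean a countable elementary submodel of $H(\kappa)$, computed in $V[b]$, which contains the system, $\Omega$, $K$, $C(K)$, $G$ and $\iota$.

\begin{lemma}\label{copies}
Let $M_1\in\cdots\in M_m$ be models and $\delta_l=M_l\cap\omega_1$. Let $a\subset G\setminus\delta_1$ be a finite set containing all the $\delta_l$. Let $\A\in M_1$ be a family of $|a|$-element subsets of $G$ with $a\in\A$. Then there are $r\in G\cap\delta_1$ and $\ell\in\N$ with the following property.

Let $k\geq\ell$, and let $y,y':G\to\Omega_0$ be nondecreasing with $x_r(k)\leq y(r)=y'(r)$. Then there are disjoint $a',a''\in\A$ such that the increasing bijections $\alpha\mapsto\alpha'$ and $\alpha\mapsto\alpha''$ from $a$ onto $a'$ and $a''$ satisfy:
\begin{enumerate}[(i)]
\item $\delta_1'<\delta_1''<\delta_2'<\delta_2''<\cdots<\delta_m'<\delta_m''$;
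\item $x_{\alpha'}(n)=x_{\alpha''}(n)$ for $\alpha\in a$ and $n<k$;
\item $x_{\alpha'}(k)=y(\alpha)$ and $x_{\alpha''}(k)=y'(\alpha)$ for $\alpha\in a$;
\item for $n>k$, the function $\beta\mapsto x_\beta(n)$ is nondecreasing on $a'\cup a''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a_l=a\cap[\delta_l,\delta_{l+1})$, where $\delta_{m+1}=\omega_1$. By downward induction we define finite sets $c_l\supset a_l$ with minimum $\delta_l$, and families $\A_l\in M_1$ with $(a_1,\ldots,a_{l-1},c_l)\in\A_l$. Let $c_m=a_m$. Let $\A_m$ consist of the members of $\A$, each cut into consecutive blocks of sizes $|a_1|,\ldots,|a_m|$.

Suppose that $\A_l$ and $c_l$ are given. The section $\{d:(a_1,\ldots,a_{l-1},d)\in\A_l\}$ belongs to $M_l$, and so does a bound $\gamma$ for it from Lemma \ref{luzin}. Hence this section is dense in a type $(r_l,\ell_l,\bar\sigma_l)$ satisfied by $c_l$. Lengthening the stems along $c_l$, we may assume that $r_l\in G\cap\delta_l$ lies above $a_1\cup\cdots\cup a_{l-1}$. If $l>1$, put $c_{l-1}=a_{l-1}\cup\{r_l\}$. Let $\A_{l-1}$ consist of all tuples
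$$(d_1,\ldots,d_{l-2},d_{l-1}\cup\{\rho\}),\qquad\rho\in G,\quad\rho>\max d_{l-1},$$
such that the section of $\A_l$ at $(d_1,\ldots,d_{l-1})$ is dense in $(\rho,\ell_l,\bar\sigma_l)$. At the end of the induction, $\A_1$ itself is dense in $(r_1,\ell_1,\bar\sigma_1)$. Put $r=r_1$ and $\ell=\max_l\ell_l$.

Given $k,y,y'$, consider the stems
$$\tau'_\alpha=(x_\alpha|k)^\frown y(\alpha),\qquad\tau''_\alpha=(x_\alpha|k)^\frown y'(\alpha).$$
We choose blocks $c_1'<c_1''<c_2'<\cdots<c_m''$ above $r$, in this order. We denote by $a_l'$ and $a_l''$ their parts corresponding to $a_l$. We require that $(a_1',\ldots,a_{l-1}',c_l')\in\A_l$ and that $x_{\alpha'}$ extends $\tau'_\alpha$ for $\alpha\in c_l$, and likewise for the second copy. We also require that, for $n>k$, the function $\beta\mapsto x_\beta(n)$ is nondecreasing on $r$ and all the chosen ordinals.

To choose $c_l'$, let $\rho=\max c_{l-1}'$, or $\rho=r$ if $l=1$. Let $\rho^*$ be the largest among $r$ and the ordinals chosen so far. The section of $\A_l$ at $(a_1',\ldots,a_{l-1}')$ is dense in $(\rho,\ell_l,\bar\sigma_l)$. We check that the type
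$$\big(\rho^*,k+1,(\tau'_\alpha)_{\alpha\in c_l}\big)$$
extends $(\rho,\ell_l,\bar\sigma_l)$. At the places $n<k$ we have $x_\rho(n)=x_{r_l}(n)$, and $c_l$ satisfies $(r_l,\ell_l,\bar\sigma_l)$. At the place $k$ we have $x_\rho(k)\leq y(r_l)$, and $y$ is nondecreasing. At the places $n>k$ we have $x_\rho(n)\leq x_{\rho^*}(n)$. So some member $c_l'$ of the section satisfies the displayed type, and it meets all the requirements. The block $c_l''$ is chosen in the same way. Finally, put $a'=\bigcup_la_l'$ and $a''=\bigcup_la_l''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
It remains to verify Definition \ref{rigid} for a given family $\F\in V$. Take an $\in$-chain of countable elementary submodels of some larger $H(\kappa^*)$, containing $H(\kappa)$, $\F$, the sets $\Sigma_{\xi,\nu}$ as an indexed family, and the parameters required of a model. Their intersections with $H(\kappa)$ are models $N_1\in N_2\in\cdots$. Put
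$$\delta_i=N_i\cap\omega_1,\qquad s_i=G\cap(\delta_i+1),\qquad R_i=T\cap N_i.$$

Condition (a) is clear. On $K^0$, every continuous function is a uniform limit of functions of finitely many coordinates. So $C(K)\cap N_i\subset A(R_i)$ by elementarity. The set $C(K)\cap N_i$ is closed under $\F$, and it is dense in $A(R_i)$ by the Stone--Weierstrass theorem. This gives (b).

Let $\Phi,D,\eps,f$ and $i\leq j$ be as in (c). Put $g=\Phi(f)$ and $\bar\delta=(\delta_i,\ldots,\delta_j)$, and let $\Gamma$ witness that $f$ is slow. The inequalities in Definition \ref{slow} are strict. So, approximating $\Gamma$ by means of a partition of unity, we may assume that $\Gamma\in N_i$.

We shall apply Lemma \ref{copies} twice, to chains of models which include $N_i,\ldots,N_j$. In both cases the copies $\bar\delta',\bar\delta''$ of $\bar\delta$ satisfy
\begin{equation}\label{close}
|\Gamma_{\bar\delta'}(p)-\Gamma_{\bar\delta''}(p)|<\eps\qquad\text{for all }p\in K\setminus\{k\}.
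\end{equation}
For integers $p<k$ this follows from (ii). Every other $p\neq k$ is nondecreasing along the interlaced sequence in (i), so the tuples $p|\bar\delta'$ and $p|\bar\delta''$ differ in at most two places.

For $y\in K^0$, let $\bar y$ be equal to $y$ on $R_i\cup b$ and to $\dagger$ elsewhere. The set $R_i\cup b$ is closed under predecessors, and $\bar y$ is alive on a countable set. Hence $\bar y$ belongs to $V$ and to $K^0$.

\medskip
\noindent\emph{Claim 1.} $|g(y)-g(\bar y)|\leq9D\eps$ for all $y\in K^0$.

Suppose that this fails for $y$. Given $\eta<\omega_1$, call a node \emph{special} if it is minimal among the nodes outside $b$, or minimal among the nodes with maximum at least $\eta$. We first find a model $M\in N_i$ containing $\Gamma$ and $\Phi$, an ordinal $\eta<\delta_0=M\cap\omega_1$, and a special node $s\notin M$, such that $y$ and $\bar y$ differ only at nodes $\succeq s$.

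Let $t$ be the first node outside $b$ at which $y$ is alive. If $t\notin N_i$, take $s=t$, $\eta=0$ and any such $M$. If $t\in N_i$, choose $\xi\leq\max t$ with $t(\xi)\neq G(\xi)$. Since $\Sigma_{\xi,G(\xi)}$ is stationary, elementarity gives a model $M\in N_i$ containing $\Gamma$, $\Phi$ and $t$, with $\delta_0\in\Sigma_{\xi,G(\xi)}$. Let $s$ be the first node above $t$ and outside $M$ at which $y$ is alive. It exists because $y\neq\bar y$. The predecessors of $s$ belong to $M$, and by \eqref{tree} the ordinal $\delta_0$ is not a limit point of $s$. So the least ordinal $\eta$ exceeding the maxima of all these predecessors is smaller than $\delta_0$. The node $s$ is special for this $\eta$.

For finite $S\subset T$, let $J(S)$ be the set of special nodes which are $\preceq$ some node of $S$. It has at most $2|S|$ elements. Choose $S$ so that $g$ varies by at most $\eps$ between points of $K^0$ which agree on $S$. Put
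$$J_0=J(S)\cap M,\qquad a=\{\delta_0,\delta_i,\ldots,\delta_j\}\cup\iota\big[(J(S)\cup\{s\})\setminus M\big].$$
For $\tilde a\subset G$ with $|\tilde a|=|a|$, let $\tilde\delta$ be the tuple which occupies in $\tilde a$ the positions of $\bar\delta$ in $a$. Let $\A$ consist of those $\tilde a$ for which there are $\tilde f\in\operatorname{dom}\Phi$, a finite set $\tilde S\subset T$ and a special node $\tilde s$ such that:
\begin{itemize}
\item $\|\tilde f-\Gamma_{\tilde\delta}\|<\eps$;
\item $\Phi(\tilde f)$ varies by at most $\eps$ between points of $K^0$ which agree on $\tilde S$;
\item $\Phi(\tilde f)$ varies by more than $9D\eps$ between some two points of $K^0$ which differ only at nodes $\succeq\tilde s$;
\item $\tilde s\in\iota^{-1}[\tilde a]\setminus J_0$ and $J(\tilde S)\subset J_0\cup\iota^{-1}[\tilde a]$.
\end{itemize}

Then $a\in\A\in M$. Apply Lemma \ref{copies} to $M\in N_i\in\cdots\in N_j$, with both nondecreasing functions constantly $\dagger$. We obtain $a',a''\in\A$, with witnesses $f',S',s'$ and $f'',S'',s''$. By (iii), inequality \eqref{close} now holds at $k$ too. So $\|f'-f''\|\leq3\eps$ and $\|\Phi(f')-\Phi(f'')\|\leq4D\eps$.

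Since $a'$ and $a''$ are disjoint, we have $s'\notin J(S'')$. As $s'$ is special, no node of $S''$ is $\succeq s'$. Two points which differ only at nodes $\succeq s'$ therefore agree on $S''$. Between such points $\Phi(f')$ varies by at most $\eps+8D\eps\leq9D\eps$. This contradicts the choice of $s'$.

\medskip
\noindent\emph{Claim 2.} The inequality in (c) holds.

Approximate $g$ on $K^0$, with error less than $\eps$, by a continuous function of finitely many coordinates, and substitute $\dagger$ for the coordinates outside $R_i\cup b$. By Claim 1, we obtain finite sets $S_0\subset R_i$ and $S_1\subset G\setminus\delta_i$, and a continuous function $\gamma$ on $\Omega^{S_0}\times\Omega^{|S_1|}$, such that
\begin{equation}\label{approx}
|g(p)-\gamma(p|S_0,p|S_1)|<10D\eps
\end{equation}
for all $p\in K^0$. After a small perturbation, $\gamma\in N_i$. By compactness, \eqref{approx} also holds for all integers $p\geq\ell_0$, for some $\ell_0$.

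Put $a=S_1\cup\{\delta_i,\ldots,\delta_j\}$. For $\tilde a\subset G$ of the same size, let $\tilde\delta$ and $\tilde S_1$ be the corresponding parts of $\tilde a$. Let $\A$ consist of those $\tilde a$ for which there is $\tilde f\in\operatorname{dom}\Phi$ with
$$\|\tilde f-\Gamma_{\tilde\delta}\|<\eps,\qquad|\Phi(\tilde f)(k)-\gamma(k|S_0,k|\tilde S_1)|<10D\eps\ \text{ for all }k\geq\ell_0.$$
Then $a\in\A\in N_i$. Let $r$ and $\ell$ be given by Lemma \ref{copies} for $N_i\in\cdots\in N_j$.

Let $y,y'\in K^0$ agree on $R_i$, and put $\Delta=|f(y)-f(y')|$. By continuity we may assume that both points have values in $\Omega_0$: move their values in $Z$ slightly, keeping equal values equal. The pairs $h=\Gamma(y|\bar\delta)$ and $h'=\Gamma(y'|\bar\delta)$ belong to $A(R_i)^2$, so $h'(y)=h'(y')$. By Lemma \ref{dense} there is $k\geq\max(\ell,\ell_0)$ which agrees with $y$, and hence with $y'$, on $S_0\cup\{r\}$, and which satisfies
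$$|h(k)-h(y)|<\eps,\qquad|h'(k)-h'(y')|<\eps.$$

Take $a',a''\in\A$ given by Lemma \ref{copies} for $k$, $y|G$ and $y'|G$, with witnesses $f',f''$. By (iii),
$$|\Gamma_{\bar\delta'}(k)-\Gamma_{\bar\delta''}(k)|=|h(k)-h'(k)|\leq|\Gamma_{\bar\delta}(y)-\Gamma_{\bar\delta}(y')|+2\eps\leq\Delta+4\eps.$$
Together with \eqref{close}, this gives $\|f'-f''\|\leq\Delta+6\eps$. Therefore
$$|\Phi(f')(k)-\Phi(f'')(k)|\leq D\Delta+7D\eps.$$
By (iii) again, $\Phi(f')(k)$ is within $10D\eps$ of $\gamma(y|S_0,y|S_1)$, and so within $20D\eps$ of $g(y)$ by \eqref{approx}. In the same way, $\Phi(f'')(k)$ is within $20D\eps$ of $g(y')$. We conclude that $|g(y)-g(y')|\leq D\Delta+47D\eps$, which proves (c).
\end{proof}

\end{document}
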